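\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\hb}{\widehat{\mathbb{H}}}
\newcommand{\nh}{\nabla_{\mathbb{H}}}
\newcommand{\Dh}{\Delta_{\mathbb{H}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\np}{\nu^{\perp}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of rigidity for non-local phase transitions\\ in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
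L\'opez and Sire proved that stable solutions of $(-\Dh)^sv=f(v)$ in the Heisenberg group have minimal level sets, provided their lifting satisfies a sign condition and an energy growth condition. We give a direct proof, with no computation of curvatures. One integration by parts shows that the lifting is independent of the vertical variable, and stability then forces it to be constant. We also give a short proof of their geometric Poincar\'e inequality, without assuming a gradient bound.
\end{abstract}

\section{Introduction}

This note concerns stable solutions of the non-local equation
\begin{equation}\label{frac}
(-\Dh)^sv=f(v)\quad\text{in }\h,
\end{equation}
with $s\in(0,1)$, $f\in C^1(\R)$ and $\h$ the first Heisenberg group (the notation is recalled in Section~2). Our aim is to give simpler proofs of the three main theorems of L\'opez and Sire \cite{LS}.

The question goes back to De Giorgi's conjecture \cite{DG} on the flatness of phase transitions. One approach to it, developed in \cite{FSV}, rests on an inequality of Sternberg and Zumbrun \cite{SZ} that bounds the curvature of the level sets of a stable solution by its energy. Sire and Valdinoci \cite{SV} adapted this approach to the fractional Laplacian through the extension of Caffarelli and Silvestre \cite{CS}, and Ferrari and Valdinoci \cite{FV} adapted it to the Kohn Laplacian. The paper \cite{LS} combines the two. Later versions for general vector fields \cite{Faz} and for Markov triples \cite{DPV} also deduce rigidity from an inequality of this kind. Here the rigidity theorems and the inequality are proved independently of each other.

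Put $a=1-2s$, $\hb=\h\times(0,\infty)$ and $\mathrm{d}\mu=y^a\di x\di y$. We write $\nabla=(X,Y,\partial_y)$, and $\|\cdot\|$ for the norm of $L^2(\hb,\mu)$. The local problem associated with \eqref{frac} is
\begin{equation}\label{ext}
\left\{
\begin{aligned}
\Dh u+u_{yy}+\tfrac ay\,u_y&=0&&\text{in }\hb,\\
-y^au_y&=f(u)&&\text{on }\h\times\{0\}.
\end{aligned}
\right.
\end{equation}

\begin{definition}[Functional framework]\label{def:weak}
Let $\W$ be the space of locally Lipschitz functions $\xi$ on the open half-space $\hb$ such that $\xi^2+|\nabla\xi|^2$ is $\mu$-integrable on bounded sets. Let $\W_0$ consist of those with bounded support. A bounded $u\in\W$ is a \emph{weak solution} of \eqref{ext} if
\begin{equation}\label{weak}
\int_{\hb}\langle\nabla u,\nabla\xi\rangle\di\mu=\int_\h f(u)\,\xi
\end{equation}
for all bounded $\xi\in\W_0$, the last integral being taken at $y=0$. It is \emph{stable} if $Q(\xi):=Q(\xi,\xi)\ge0$ for the same $\xi$, where
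\[
Q(g,\xi):=\int_{\hb}\langle\nabla g,\nabla\xi\rangle\di\mu-\int_\h f'(u)\,g\,\xi .
\]
\end{definition}

Distributional solutions of the first equation in \eqref{ext} are smooth in $\hb$, by H\"ormander's theorem \cite{Ho}. Set $\rho=|\nh u|$. On $\Reg=\{\rho>0\}\subset\hb$, the level sets of $u(\cdot,y)$ have intrinsic normal, unit tangent, mean curvature and imaginary curvature
\[
\nu=\frac{(Xu,Yu)}{\rho},\qquad \np=\frac{(Yu,-Xu)}{\rho},\qquad h=X\nu_1+Y\nu_2,\qquad p=-\frac{Tu}{\rho}.
\]
The first result is the geometric inequality \cite[Theorem~1.2]{LS}.

\begin{theorem}\label{thm1}
Let $u$ be a bounded stable weak solution of \eqref{ext}. For every Lipschitz function $\phi$ with compact support in $\R^4$,
\begin{equation}\label{poincare}
\begin{aligned}
\int_{\hb}\rho^2|\nabla\phi|^2\di\mu
&\ge\int_{\Reg}\Big(|Hu|^2-\langle(Hu)^2\nu,\nu\rangle-2(TYu\,Xu-TXu\,Yu)\Big)\phi^2\di\mu\\
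&=\int_{\Reg}\rho^2\bigg[h^2+\Big(p+\frac{\langle Hu\,\np,\nu\rangle}{\rho}\Big)^2+2\langle T\nu,\np\rangle\bigg]\phi^2\di\mu .
\end{aligned}
\end{equation}
\end{theorem}

The rigidity results involve the gauge and the weighted energy
\[
N(x,y)=\Big(\sqrt{(x_1^2+x_2^2)^2+x_3^2}+y^2\Big)^{1/2},\qquad
\eta(\tau)=\int_{\{N<\tau\}}4\rho^2\,(x_1^2+x_2^2+y^2)\di\mu .
\]

\begin{theorem}\label{thm2}
Let $u$ be a bounded stable weak solution of \eqref{ext} such that
\begin{equation}\label{sign}
\langle T\nu,\np\rangle\ge0\quad\text{in }\Reg
\end{equation}
and
\begin{equation}\label{growth}
\liminf_{R\to\infty}\frac1{\log^2R}\bigg(\int_{\sqrt R}^R\frac{\eta(\tau)}{\tau^5}\di\tau+\frac{\eta(R)}{R^4}\bigg)=0 .
\end{equation}
Then $u$ is constant.
\end{theorem}

\begin{definition}
Let $v$ be a bounded solution of \eqref{frac} that is continuous together with its horizontal derivatives up to order two. We call $v$ \emph{stable} if
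\begin{equation}\label{fracstable}
\int_\h|(-\Dh)^{s/2}\varphi|^2\ge\int_\h f'(v)\,\varphi^2
\end{equation}
for every $\varphi$ in $W^{s,2}_\h(\h)$, the domain of $(-\Dh)^{s/2}$ in $L^2(\h)$.
\end{definition}

\begin{theorem}\label{thm3}
Let $v$ be a bounded stable solution of \eqref{frac} whose lifting $u$, defined in \eqref{lift}, satisfies \eqref{sign} and \eqref{growth}. Then $v$ is constant.
\end{theorem}

\begin{remark}
Theorems~\ref{thm2} and~\ref{thm3} contain Theorems~1.4 and~1.7 of \cite{LS}. Those assert that $h=0$ and $p=-\langle Hu\,\np,\nu\rangle/\rho$ in $\Reg$, and that the level sets of $v$ are minimal near points where $\nh v\neq0$. We find that their hypotheses leave no such points at all. The further assumptions made in \cite{LS}, namely local boundedness of $\nh u$ up to $y=0$ and H\"older continuity of $f'$ and of the second derivatives of $v$, are not needed.
\end{remark}

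The main simplification comes from the identity
\begin{equation}\label{key}
(Tu)^2+\rho^2\langle T\nu,\np\rangle=X(Tu\,Yu)-Y(Tu\,Xu).
\end{equation}
It shows that \eqref{sign} and \eqref{growth} force $Tu=0$, whatever equation $u$ solves. The problem then becomes Euclidean, and the maximum principle finishes it. So the rigidity proof needs neither \eqref{poincare}, nor the curvature identities that \cite{LS} takes from \cite{FV}, nor continuity of second derivatives up to $y=0$. For \eqref{poincare} itself, we write $Xu$ and $Yu$ in terms of three exact solutions of the linearized problem. This replaces the commutator computations and the density argument of \cite{LS} by the product rule.

I have not found this use of \eqref{key} in the literature. The other ingredients have well-known origins. The test function $\rho\phi$ is that of \cite{SZ}, and the logarithmic cutoff is the one used in \cite{LS}. Right-invariant fields were applied to stable solutions in $\h$, with a non-existence result for the local equation, by Birindelli, Ferrari and Valdinoci \cite{BFV}. Estimating the vertical derivative first, by means of $T=[X,Y]$, is customary in subelliptic regularity; see \cite{Ca}. Step~2 in Section~4 is a version of the planar argument for De Giorgi's conjecture \cite{BCN,GG}, phrased with null sequences as in \cite{PT}. Lemma~\ref{lem:lift} adapts the extension method of \cite{CS,ST,FF} to bounded data. It appears as a remark in \cite{LS}, and we include a proof for completeness.

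Section~2 contains the notation and two lemmas. Theorem~\ref{thm1} is proved in Section~3. Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~4, which does not use Section~3.

\section{Preliminaries}

\subsection{The Heisenberg group}

We identify $\h$ with $\R^3$, with Lebesgue measure and the product
\[
x\circ z=\big(x_1+z_1,\;x_2+z_2,\;x_3+z_3+2(x_2z_1-x_1z_2)\big).
\]
The fields $X=\partial_1+2x_2\partial_3$, $Y=\partial_2-2x_1\partial_3$ and $T=XY-YX=-4\partial_3$ are left-invariant and divergence free, and $T$ commutes with $X$ and $Y$. We put $\nh=(X,Y)$, $\Dh=X^2+Y^2$ and
\[
Hu=\begin{bmatrix}XXu&YXu\\ XYu&YYu\end{bmatrix},\qquad (Hu)^2=(Hu)(Hu)^{\mathsf T}.
\]
Vectors and matrices carry their Euclidean norms. Differentiating $\nh u=\rho\nu$ along $T$ gives
\begin{equation}\label{J}
J:=TXu\,Yu-TYu\,Xu=
\begin{cases}\rho^2\langle T\nu,\np\rangle&\text{in }\Reg,\\ 0&\text{in }\hb\setminus\Reg.\end{cases}
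\end{equation}
We shall also use the right-invariant fields
\begin{equation}\label{right}
\widetilde X=\partial_1-2x_2\partial_3=X+x_2T,\qquad \widetilde Y=\partial_2+2x_1\partial_3=Y-x_1T .
\end{equation}
The flows of $\widetilde X$, $\widetilde Y$ and $T$ are left translations. They preserve $X$, $Y$ and the measure, so they map weak solutions of \eqref{ext} to weak solutions.

\subsection{Regularity and the linearized problem}

Since $y^{-a}$ is integrable at $0$, every $\xi\in\W$ has a trace $\xi(x,0)=\lim_{y\to0}\xi(x,y)$ for a.e.\ $x$, and
\[
\xi(x,0)^2\le2\,\xi(x,y)^2+\frac{2\delta^{1-a}}{1-a}\int_0^\delta t^a\xi_y(x,t)^2\di t\qquad(0<y<\delta).
\]
Integrating with respect to $\mu$ over $\h\times(0,\delta)$, we get for every $\varepsilon>0$
\begin{equation}\label{trace}
\int_\h\xi^2\le\varepsilon\|\nabla\xi\|^2+C_\varepsilon\|\xi\|^2\qquad(\xi\in\W_0).
\end{equation}
By truncation, all $\xi\in\W_0$ are therefore admissible in Definition~\ref{def:weak}. For $g\in\W$ and $\phi$ Lipschitz with compact support, we have $|\nabla(g\phi)|^2=\langle\nabla g,\nabla(g\phi^2)\rangle+g^2|\nabla\phi|^2$, and hence
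\begin{equation}\label{product}
Q(g\phi)=Q(g,g\phi^2)+\|g\nabla\phi\|^2 .
\end{equation}
We call $q\in\W$ a \emph{Jacobi field} if $Q(q,\xi)=0$ for all $\xi\in\W_0$.

\begin{lemma}\label{lem:jacobi}
If $u$ is a bounded weak solution of \eqref{ext}, then $Tu$, $\widetilde Xu$ and $\widetilde Yu$ are Jacobi fields.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $V\in\{T,\widetilde X,\widetilde Y\}$. For $0<t<1$ put
\[
q_t=\frac{u\circ\Phi_t-u}{t}=\frac1t\int_0^t(Vu)\circ\Phi_r\di r .
\]
Subtracting the equations for $u\circ\Phi_t$ and $u$ gives
\begin{equation}\label{quot}
\int_{\hb}\langle\nabla q_t,\nabla\xi\rangle\di\mu=\int_\h c_t\,q_t\,\xi\quad(\xi\in\W_0),\qquad c_t=\int_0^1f'(u+rtq_t)\di r .
\end{equation}
The $c_t$ are uniformly bounded. As $t\to0$ they tend to $f'(u)$ locally in measure on $\h$, by continuity of translations in $L^1_{\rm loc}$. Let $\zeta\in C_0^\infty(\R^4)$ and take $\xi=\zeta^4q_t$. Then $\|\nabla(\zeta^2q_t)\|^2=4\|\zeta q_t\nabla\zeta\|^2+\int_\h c_t(\zeta^2q_t)^2$, so \eqref{trace} yields
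\begin{equation}\label{cacc}
\|\nabla(\zeta^2q_t)\|\le C\|\zeta q_t\|,
\end{equation}
with $C$ independent of $t$.

It suffices to bound $\|\zeta q_t\|$ uniformly in $t$, for each $\zeta$. Indeed, $\zeta^2q_t$ is then bounded in $\W_0$ for the norm $\|\xi\|+\|\nabla\xi\|$, and it tends to $\zeta^2Vu$ in $C^1_{\rm loc}(\hb)$. Thus $Vu\in\W$ and the convergence holds weakly in $\W_0$. By \eqref{trace} the traces converge weakly in $L^2(\h)$, and \eqref{quot} becomes $Q(Vu,\xi)=0$ in the limit.

For $V=T$ we have $q_t=T\bar u$, where $\bar u=\frac1t\int_0^tu\circ\Phi_r\di r$. On bounded sets, $\nh\bar u$ is bounded in $L^2(\mu)$ uniformly in $t$. Writing $T=XY-YX$, integrating by parts in $x$ and using \eqref{cacc},
\[
\|\zeta q_t\|^2=\int_{\hb}\big(X\bar u\;Y(\zeta^2q_t)-Y\bar u\;X(\zeta^2q_t)\big)\di\mu\le C\|\zeta q_t\| .
\]
This is the required bound. In particular $Tu\in\W$, so by \eqref{right} the functions $\widetilde Xu$ and $\widetilde Yu$ are in $L^2(\mu)$ on bounded sets. Their averages $q_t$ then satisfy the required bound as well.
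\end{proof}

\subsection{Fractional powers and the Poisson kernel}

The heat semigroup of $\h$ is $\e^{t\Dh}v(x)=\int_\h v(x\circ z)k_t(z)\di z$, where
\[
k_t(z)=t^{-2}k_1\big(z_1/\sqrt t,\,z_2/\sqrt t,\,z_3/t\big)
\]
solves $\partial_tk=\Dh k$, and $k_1$ is an even, non-negative Schwartz function of integral one \cite[Chapter~1]{FS}. Let $v$ be bounded, and continuous together with its horizontal derivatives up to order two. The stratified Taylor inequality \cite[Chapter~1]{FS} gives, for $x$ in a compact set $K$ and all $z\in\h$,
\[
|v(x\circ z)-v(x)-z_1Xv(x)-z_2Yv(x)|\le C_K\,(z_1^2+z_2^2+|z_3|).
\]
Integrating against $k_t$ shows that $|\e^{t\Dh}v-v|\le C_K\min\{t,1\}$ on $K$. The fractional power and the lifting of $v$ are given by the usual formulas \cite{ST,FF}
\begin{gather}
(-\Dh)^sv=\frac{s}{\Gamma(1-s)}\int_0^\infty\frac{v-\e^{t\Dh}v}{t^{1+s}}\di t,\notag\\
u(\cdot,y)=\int_0^\infty m(y,t)\,\e^{t\Dh}v\di t,\qquad m(y,t)=\frac{y^{2s}\e^{-y^2/4t}}{4^s\Gamma(s)\,t^{1+s}} .\label{lift}
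\end{gather}
Integrating first in $t$ turns these into the principal value integral for $(-\Dh)^s$ and the convolution with the Poisson kernel $\int_0^\infty m(y,t)k_t\di t$ used in \cite{LS}.

\begin{lemma}\label{lem:lift}
If $v$ is a bounded stable solution of \eqref{frac}, then its lifting $u$ has trace $v$ and is a bounded stable weak solution of \eqref{ext} with nonlinearity $\kappa f$, where $\kappa=2^{1-2s}\Gamma(1-s)/\Gamma(s)$.
\end{lemma}

\begin{proof}
We have $\int_0^\infty m\di t=1$ and $m_t=m_{yy}+\frac aym_y$, and $m$ vanishes to infinite order at $t=0$. Hence $u$ is bounded and smooth, and an integration by parts in $t$ gives the first equation in \eqref{ext}. Moreover $|u-v|\le C_Ky^{2s}$ for $x\in K$, and by dominated convergence
\[
-y^au_y=\frac1{4^s\Gamma(s)}\int_0^\infty\Big(2s-\frac{y^2}{2t}\Big)\e^{-y^2/4t}\,\frac{v-\e^{t\Dh}v}{t^{1+s}}\di t\;\longrightarrow\;\kappa(-\Dh)^sv=\kappa f(v)
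\]
as $y\to0$, boundedly on $K$. Now use Green's formula
\[
\int_{\{y>\varepsilon\}}\langle\nabla u,\nabla\xi\rangle\di\mu=-\int_{\{y=\varepsilon\}}y^au_y\,\xi\di x
\]
and let $\varepsilon\to0$. The choice $\xi=u\zeta^2$ with $\zeta\in C_0^\infty(\R^4)$ shows that $u\in\W$. A general bounded $\xi\in\W_0$ then gives \eqref{weak} with $\kappa f$.

For stability, fix $\lambda\ge0$ and replace $\e^{t\Dh}v$ by $\e^{-\lambda t}$ in \eqref{lift}. The same computation produces $b(y)>0$ with $(y^ab')'=\lambda y^ab$, $b(0)=1$ and $-y^ab'\to\kappa\lambda^s$ as $y\to0$. If $g$ is absolutely continuous on $[0,\infty)$ with bounded support, then
\[
y^a(g'^2+\lambda g^2)-\big(y^ag^2b'/b\big)'=y^a\big(g'-gb'/b\big)^2\ge0 .
\]
Consequently $\int_0^\infty y^a(g'^2+\lambda g^2)\di y\ge\kappa\lambda^sg(0)^2$. By the spectral theorem, a unitary map $U$ turns $-\Dh$ into multiplication by a function $\lambda(\omega)\ge0$ on some $L^2$ space. For $\xi\in\W_0$, apply the last inequality to $g(y)=(U\xi(\cdot,y))(\omega)$ and integrate in $\omega$. This shows that $\xi(\cdot,0)\in W^{s,2}_\h(\h)$ and, with \eqref{fracstable}, that
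\[
\|\nabla\xi\|^2\ge\kappa\int_\h|(-\Dh)^{s/2}\xi(\cdot,0)|^2\ge\kappa\int_\h f'(v)\,\xi^2 .\qedhere
\]
\end{proof}

\section{The geometric inequality}

In this section $u$ and $\phi$ are as in Theorem~\ref{thm1}.

\subsection{Analytical computations}

Write $X_1=X$ and $X_2=Y$. If $q$ is a Jacobi field, $\xi\in\W_0$ and $j\in\{1,2\}$, the product rule and an integration by parts in $x$ give
\[
Q(x_jq,\xi)=Q(q,x_j\xi)+\int_{\hb}(q\,X_j\xi-\xi\,X_jq)\di\mu=-2\int_{\hb}\xi\,X_jq\di\mu .
\]
By Lemma~\ref{lem:jacobi}, the functions $Xu=\widetilde Xu-x_2Tu$ and $Yu=\widetilde Yu+x_1Tu$ therefore belong to $\W$ and satisfy
\[
Q(Xu,\xi)=2\int_{\hb}\xi\,TYu\di\mu,\qquad Q(Yu,\xi)=-2\int_{\hb}\xi\,TXu\di\mu .
\]
From \eqref{product} and the definition \eqref{J} of $J$ we obtain
\[
Q(\phi Xu)+Q(\phi Yu)=\|\rho\nabla\phi\|^2-2\int_{\hb}J\phi^2\di\mu .
\]
We compare the left side with $Q(\rho\phi)$, which has the same boundary term. In $\Reg$ we have $\phi\nh u=\rho\phi\,\nu$ with $|\nu|=1$, so
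\[
|\nabla(\phi Xu)|^2+|\nabla(\phi Yu)|^2=|\nabla(\rho\phi)|^2+\rho^2\phi^2|\nabla\nu|^2 .
\]
Outside $\Reg$ the locally Lipschitz function $\rho$ takes its minimum value $0$, so $\nabla(\rho\phi)=0$ a.e.\ there. Hence $\rho\phi\in\W_0$, and stability gives
\begin{equation}\label{analytic}
0\le Q(\rho\phi)\le\|\rho\nabla\phi\|^2-\int_{\Reg}\big(\rho^2|\nabla\nu|^2+2J\big)\phi^2\di\mu .
\end{equation}

\subsection{Geometrical computations}

Let $D\nu$ be the matrix with columns $X\nu$ and $Y\nu$. Differentiating $\nu=\nh u/\rho$ in $\Reg$ gives
\[
\rho\,D\nu=(I-\nu\otimes\nu)Hu=\np\otimes w,\qquad\text{where }w:=(Hu)^{\mathsf T}\np .
\]
Taking the trace, $\langle w,\np\rangle=\rho h$. Since $(Hu-(Hu)^{\mathsf T})\nu=-Tu\,\np$, the other component of $w$ is $\langle w,\nu\rangle=\langle Hu\,\nu,\np\rangle=\rho p+\langle Hu\,\np,\nu\rangle$. Finally $|Hu|^2=|(Hu)^{\mathsf T}\nu|^2+|w|^2$. We thus have three expressions for $|w|^2$:
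\begin{equation}\label{geometric}
\rho^2|D\nu|^2=|Hu|^2-\langle(Hu)^2\nu,\nu\rangle=\rho^2h^2+\big(\rho p+\langle Hu\,\np,\nu\rangle\big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Use $|\nabla\nu|\ge|D\nu|$ in \eqref{analytic}, and substitute \eqref{geometric} and \eqref{J}.
\end{proof}

\section{Rigidity of entire stable solutions}

\subsection{Proof of Theorem~\ref{thm2}}

For $R>1$ let $\phi_R=\min\{1,\,2\log^+(R/N)/\log R\}$. This function is Lipschitz, has compact support and equals $1$ on $\{N\le\sqrt R\}$. Direct differentiation gives $|\nabla N|^2=(x_1^2+x_2^2+y^2)/N^2$ a.e., so
\[
\|\rho\nabla\phi_R\|^2=\frac1{\log^2R}\int_{\sqrt R}^R\frac{\mathrm{d}\eta(\tau)}{\tau^4}
\le\frac1{\log^2R}\bigg(\frac{\eta(R)}{R^4}+4\int_{\sqrt R}^R\frac{\eta(\tau)}{\tau^5}\di\tau\bigg).
\]
By \eqref{growth}, there are $R_k\to\infty$ such that $\phi_k:=\phi_{R_k}$ satisfies
\begin{equation}\label{null}
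\|\rho\nabla\phi_k\|\to0 .
\end{equation}

\medskip\noindent\emph{Step 1: $u$ does not depend on $x_3$.}
The product rule gives \eqref{key} in the form
\[
X(Tu\,Yu)-Y(Tu\,Xu)=Tu\,(XYu-YXu)+J=(Tu)^2+J ,
\]
and $J\ge0$ by \eqref{J} and \eqref{sign}. Fix $y>0$, multiply by $\phi_k^2$ and integrate by parts in $x$:
\begin{align*}
\int(Tu)^2\phi_k^2\di x&\le-2\int Tu\,\phi_k\,(Yu\,X\phi_k-Xu\,Y\phi_k)\di x\\
&\le\frac12\int(Tu)^2\phi_k^2\di x+2\int\rho^2|\nh\phi_k|^2\di x .
\end{align*}
Absorb the first term on the right and integrate against $y^a\di y$. This gives $\|\phi_kTu\|\le2\|\rho\nabla\phi_k\|\to0$. Hence $Tu\equiv0$, and
\[
\nh u=(\partial_1u,\partial_2u)=(\widetilde Xu,\widetilde Yu).
\]

\medskip\noindent\emph{Step 2: $u$ is invariant in a horizontal direction.}
Fix $P\in\hb$ and a unit vector $e\in\R^2$ orthogonal to $\nh u(P)$. The function $q=e_1\partial_1u+e_2\partial_2u$ satisfies $q(P)=0$ and $|q|\le\rho$, and it is a Jacobi field by Lemma~\ref{lem:jacobi}. By \eqref{product} and \eqref{null},
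\[
Q(|q|\phi_k)=Q(q\phi_k)=\|q\nabla\phi_k\|^2\to0 .
\]
Let $\psi\in C_0^\infty(\hb)$. For large $k$ we have $\phi_k=1$ near the support of $\psi$, so the Cauchy--Schwarz inequality for the non-negative form $Q$ gives
\[
\bigg(\int_{\hb}\langle\nabla|q|,\nabla\psi\rangle\di\mu\bigg)^2=Q(|q|\phi_k,\psi)^2\le Q(|q|\phi_k)\,Q(\psi)\to0 .
\]
Thus $|q|$ solves the first equation in \eqref{ext}, and in particular it is smooth. As $|q|$ is independent of $x_3$, this is the elliptic equation $(\partial_1^2+\partial_2^2+\partial_y^2+\frac ay\partial_y)|q|=0$ in $\R^2\times(0,\infty)$. Since $|q|$ vanishes at $P$, the strong maximum principle gives $q\equiv0$.

\medskip\noindent\emph{Step 3: $u$ is constant.}
Write $(x_1,x_2)=\alpha e+\beta e^\perp$. By Steps 1 and 2, $\rho$ depends only on $(\beta,y)$. Suppose that $\rho\not\equiv0$. Then $\rho\ge c>0$ for $(\beta,y)$ in some closed disc $D\subset\R\times(0,\infty)$. For large $R$, the set
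\[
\big\{(\beta,y)\in D,\quad R/4<\alpha<R/2,\quad|x_3|<R^2/4\big\}
\]
lies in $\{N<R\}$ and has $\mu$-measure at least $c'R^3$. On it $x_1^2+x_2^2\ge R^2/16$. Therefore $\eta(R)\ge c''R^5$ for all large $R$, which contradicts \eqref{growth}.

So $\rho\equiv0$, and $u$ depends only on $y$. The equation $(y^au_y)_y=0$ gives $u=A+By^{2s}$, and $B=0$ because $u$ is bounded. \qed

\subsection{Proof of Theorem~\ref{thm3}}

By Lemma~\ref{lem:lift}, the lifting $u$ satisfies the hypotheses of Theorem~\ref{thm2} with $\kappa f$ in place of $f$. Hence $u$ is constant, and so is its trace $v$. \qed

\begin{thebibliography}{99}

\bibitem{BCN} H.~Berestycki, L.~Caffarelli and L.~Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 69--94.

\bibitem{BFV} I.~Birindelli, F.~Ferrari and E.~Valdinoci, \emph{Semilinear PDEs in the Heisenberg group: the role of the right invariant vector fields}, Nonlinear Anal. \textbf{72} (2010), 987--997.

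\bibitem{CS} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{Ca} L.~Capogna, \emph{Regularity of quasi-linear equations in the Heisenberg group}, Comm. Pure Appl. Math. \textbf{50} (1997), 867--889.

\bibitem{DG} E.~De~Giorgi, \emph{Convergence problems for functionals and operators}, Proceedings of the International Meeting on Recent Methods in Nonlinear Analysis (Rome, 1978), Pitagora, Bologna, 1979, 131--188.

\bibitem{DPV} S.~Dipierro, A.~Pinamonti and E.~Valdinoci, \emph{Rigidity results in diffusion Markov triples}, arXiv:1801.00941.

\bibitem{FSV} A.~Farina, B.~Sciunzi and E.~Valdinoci, \emph{Bernstein and De Giorgi type problems: new results via a geometric approach}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 741--791.

\bibitem{Faz} M.~Fazly, \emph{Stable solutions of symmetric systems involving hypoelliptic operators}, arXiv:1803.02448.

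\bibitem{FF} F.~Ferrari and B.~Franchi, \emph{Harnack inequality for fractional sub-Laplacians in Carnot groups}, arXiv:1206.0885.

\bibitem{FV} F.~Ferrari and E.~Valdinoci, \emph{A geometric inequality in the Heisenberg group and its applications to stable solutions of semilinear problems}, Math. Ann. \textbf{343} (2009), 351--370.

\bibitem{FS} G.~B.~Folland and E.~M.~Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes, vol.~28, Princeton University Press, 1982.

\bibitem{GG} N.~Ghoussoub and C.~Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. \textbf{311} (1998), 481--491.

\bibitem{Ho} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{LS} L.~F.~L\'opez and Y.~Sire, \emph{Rigidity results for non local phase transitions in the Heisenberg group $\h$}, Discrete Contin. Dyn. Syst. \textbf{34} (2014). Theorem numbers refer to arXiv:1306.3438.

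\bibitem{PT} Y.~Pinchover and K.~Tintarev, \emph{A ground state alternative for singular Schr\"odinger operators}, J. Funct. Anal. \textbf{230} (2006), 65--77.

\bibitem{SV} Y.~Sire and E.~Valdinoci, \emph{Fractional Laplacian phase transitions and boundary reactions: a geometric inequality and a symmetry result}, J. Funct. Anal. \textbf{256} (2009), 1842--1864.

\bibitem{SZ} P.~Sternberg and K.~Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

\bibitem{ST} P.~R.~Stinga and J.~L.~Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\end{thebibliography}

\end{document}
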